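# Exponentially accurate uniform approximations and the spectral signature of ghost orbit bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a bifurcation of periodic orbits, Gutzwiller's trace formula has to be replaced by a uniform approximation that involves complex "ghost" orbits. At fixed parameters the contribution of a ghost is exponentially small in $1/\hbar$, so it lies below the error of the existing approximations. We derive a uniform approximation with error $O(e^{-c/\hbar})$ for the band-pass filtered spectrum of a confining Schrödinger operator with analytic electric and magnetic potentials. It holds in any dimension and for period-$m$-tupling scenarios of any order and any finite multiplicity. This accuracy resolves the ghosts. We prove that ghost terms remain when all real orbits have disappeared, and that a collision of $n$ ghosts can produce a leading term of exact order $\hbar^{-3/2+1/(n+1)}e^{-\operatorname{Im}S/\hbar}$. Polynomial potentials with this behavior are constructed for every $n$. The period-quadrupling formula of Bartsch, Main and Wunner is the leading order of a special case.

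## 1. Introduction

Since the work of Gutzwiller [1], the fluctuations of a quantum spectrum have been understood as a sum over classical periodic orbits. The terms of this sum are infinite at bifurcations. Ozorio de Almeida and Hannay [2] replaced them by diffraction integrals, and Sieber and Schomerus [3] made these approximations uniform for the generic bifurcations in two degrees of freedom. Schomerus [4] treated codimension two. Further scenarios were handled by Main and Wunner and by Brack and coworkers [5].

These constructions use complex periodic orbits. Kuś, Haake and Delande [6] discovered that the ghost preceding a tangent bifurcation leaves an exponentially damped term in the spectrum. Leboeuf and Mouchet [7] examined the ghosts of the other generic bifurcations. Bartsch, Main and Wunner [8] then found that ghosts can bifurcate among themselves. For a period-quadrupling accompanied by such an event, they constructed a leading-order uniform approximation from an ansatz for the phase and the amplitude.

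None of these formulas has an error estimate that would let it separate the contribution of a ghost as $\hbar\to0$. The rigorous treatments that allow degenerate orbits, by Popov and by Sjöstrand and Zworski [9], work modulo $O(\hbar^\infty)$, as does Duistermaat's theory of uniform expansions [10]. An exponentially small term is lost in that remainder. Exponential accuracy is known for the propagation of wave packets [11], and the complex saddles of a given finite-dimensional integral are well understood [12, 13]. We know of no earlier result that connects the eigenvalues of a general Schrödinger operator to the ghosts of a bifurcation with this accuracy.

The present paper makes that connection. Theorem 1 is a uniform approximation for any scenario of finite multiplicity, with an error exponentially smaller than the factor $|e^{iS/\hbar}|$ of every orbit involved. Theorem 2 deduces a trace formula with integer weights for the ghosts. Theorem 3 shows that a bifurcation of ghosts alone can govern the filtered spectrum in the limit $\hbar\to0$. The effect found in [8] disappears in this limit.

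The paper is arranged as follows. Section 2 defines the filtered density of states and the tools for exponential estimates. Section 3 specifies the Hamiltonians and scenarios and gives an example. Section 4 derives a convergent normal form, and section 5 contains the uniform approximation and its consequences.

## 2. Gutzwiller's trace formula and exponentially small terms

Let $E_j$ be the eigenvalues of a system that depends on real parameters $\kappa$. We write $\lambda=(E,\kappa)$ and work near a point $\lambda_0=(E_0,\kappa_0)$. To select periods between $T_1>0$ and $T_2$, we define

$$
d(\lambda)=\frac1{2\pi\hbar}\sum_{E_j\le E_0+1}e^{-(E-E_j)^2/2\hbar}\int_{T_1}^{T_2}e^{it(E-E_j)/\hbar}\,dt .\tag{1}
$$

Thus $2\operatorname{Re}d$ is a band-pass filtered density of states. The Gaussian rounds the edges of the band over a time $\sqrt\hbar$. Gutzwiller's term in $d$ for a nondegenerate orbit is

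$$
\frac{\mathcal A\,e^{iS/\hbar}}{2\pi\hbar},\qquad \mathcal A=\frac{T^\#}{\sqrt{\pm\det(M-1)}} .\tag{2}
$$

Here $S=\oint p\cdot dx$, $T^\#$ is the primitive period, and $M$ is the transverse monodromy matrix. The sign and the branch of the root make up the Maslov phase. These quantities also make sense for complex orbits.

A quantity is *negligible* if it is $O(e^{-c/\hbar})$ for some $c>0$, uniformly on an $\hbar$-independent neighborhood of $\lambda_0$. We write $\simeq$ for equality up to negligible terms. "Negligible near a set" refers to a fixed complex neighborhood of that set.

An *analytic symbol* is a series $\sum g_n\hbar^n$ whose coefficients are holomorphic in all variables, including $\lambda$, and satisfy $|g_n|\le C^{n+1}n!$ on a common domain. It is always summed over $n\le\delta/\hbar$ with a small fixed $\delta$. By Stirling's formula the sum is bounded, and its last term and its dependence on $\delta$ are negligible [14].

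Ordinary cutoff functions would destroy exponential accuracy. For $B\subset\mathbb R^n$ we use instead the entire function

$$
\chi_B(z)=(2\pi\hbar)^{-n/2}\int_Be^{-(z-x)^2/2\hbar}\,dx,\qquad
|\chi_B(z)|\le e^{|\operatorname{Im}z|^2/2\hbar}\chi_B(\operatorname{Re}z).\tag{3}
$$

It is negligible near points outside $\overline B$, and $1-\chi_B$ is negligible near interior points of $B$.

Let $K\subset\mathbb R^n$ be a product of closed balls. We call $u$ *tame* if it is holomorphic on a fixed complex neighborhood of $K$ and $|u(z)|\le C\hbar^{-C}e^{C|\operatorname{Im}z|^2/\hbar}$ there. Analytic symbols and the cutoffs (3) are tame. Tameness is preserved by products, derivatives and real-analytic substitutions.

Suppose that $u$ is tame and negligible near $\partial K$. Let $\phi(x;\lambda)$ be real and analytic, and put $\phi_0=\phi(\cdot\,;\lambda_0)$. For small $s>0$ and $z=x+is\nabla\phi_0(x)$, Taylor's formula gives

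$$
\operatorname{Im}\phi_0(z)-C|\operatorname{Im}z|^2\ge \tfrac s2|\nabla\phi_0(x)|^2 .
$$

Deform $K$ in this way, using Stokes' theorem. The surface swept out by $\partial K$ contributes negligibly, and so does every region where $|\nabla\phi_0|$ is bounded below. These estimates persist for $\lambda$ near $\lambda_0$, since $\phi-\phi_0$ is then uniformly small. We have shown:

**Lemma.** *Let $O$ be a neighborhood in $K$ of the real stationary set of $\phi_0$. Then $\int_Kue^{i\phi/\hbar}dx$ differs negligibly from the integral over $\{x+is\nabla\phi_0(x):x\in O\}$. In particular, it is negligible if $u$ is also negligible near the stationary set.*

Cutoffs can therefore be exchanged freely as long as they agree near the stationary set. The last assertion is uniform in further parameters that range over a compact set.

## 3. Analytic Schrödinger operators

### 3.1 The Hamiltonian

We consider

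$$
H=\tfrac12\,(p-A(x;\kappa))^2+V(x;\kappa),\qquad x\in\mathbb R^f,\tag{4}
$$

where $A$ and $V$ are real-analytic in $(x,\kappa)$ and $V\to\infty$ as $|x|\to\infty$, uniformly in $\kappa$. The operator $\hat H$ has $p=-i\hbar\nabla$. We first localize its normalized eigenfunctions $\psi_j$ with $E_j\le E_0+1$.

Choose $r$ such that $V\ge E_0+2$ for $|x|\ge r$, and let $\omega=\min(1,(|x|-r)_+)$. Agmon's identity

$$
\tfrac12\|(p-A)e^{\omega/\hbar}\psi_j\|^2+\int\left(V-E_j-\tfrac12|\nabla\omega|^2\right)e^{2\omega/\hbar}|\psi_j|^2dx=0
$$

shows that $\psi_j$ has negligible norm on $|x|\ge r+1$.

For the momentum, note that $u=\psi_j(x)e^{(is_1+s_2)/\hbar}$ solves

$$
\tfrac12(\nabla-A\,\partial_{s_1})^2u+(V-E_j+C_0)\,\partial_{s_1}^2u+C_0\,\partial_{s_2}^2u=0 .
$$

For large $C_0$ this equation is elliptic, with analytic coefficients that are locally bounded independently of $\hbar$. Solutions of such equations obey $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!\,\|u\|_{L^2(\Omega)}$ on compact subsets of a bounded domain $\Omega$ [15]. Hence $|\partial^\alpha\psi_j|\le e^{C/\hbar}C^{|\alpha|}|\alpha|!$ on $|x|\le r+2$.

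Take $n=\lceil1/\hbar\rceil$. There is a function $\theta_n$, equal to one on $|x|\le r+1$ and supported in $|x|\le r+2$, with $|\partial^\alpha\theta_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$ [16]. Leibniz' rule gives $\|p_i^n\theta_n\psi_j\|\le C_1^n$. The part of $\theta_n\psi_j$ with $|p_i|>eC_1$ therefore has norm at most $e^{-n}$.

We conclude that, for a sufficiently large fixed $\rho$, every $\psi_j$ has negligible norm on $|x|\ge\rho$ and on $|p|\ge\rho$. We also take $\rho$ so large that the energy surface lies in $|x|,|p|<\rho$.

### 3.2 The bifurcation scenario

Let $F_t$ be the classical flow. At $\lambda_0$, let $\gamma$ be a periodic orbit of primitive period $T_0$, with $T_1<mT_0<T_2$. We make two assumptions at $\lambda_0$.

* **(A)** The only real solutions of $F_t(z)=z$, $H(z)=E_0$ with $T_1\le t\le T_2$ are $t=mT_0$, $z\in\gamma$.
* **(B)** The orbit $\gamma$ is an isolated fixed point of the $m$-th iterate of the complexified Poincaré map.

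Assumption (B) says that the multiplicity is finite. It restricts neither the codimension nor the resonances among the multipliers. For nearby $\lambda$, the fixed point splits into finitely many real and complex periodic orbits, which we call the *cluster*. Each is followed for its full period $T_j\approx mT_0$, and $S_j$ and $M_j$ refer to that period. If the band contains finitely many orbits like $\gamma$, the derivation below gives the sum of their contributions.

As an example, take $n\ge1$ and

$$
H=\tfrac12(p_1^2+p_2^2)+K_0x_1^4+V_2(x_2)+\epsilon\,V_c(x_1,x_2),\qquad V_2(x)=\int_0^x(1+s)L(s)\,ds .\tag{5}
$$

Here $L$ is a real monic polynomial of degree $2n$, and $V_c$ is any real polynomial of degree at most three, such as $x_1^2x_2$. The parameters $\kappa$ are $\epsilon$ and the coefficients of $L$. At $\lambda_0$ we set $E_0=1$, $\epsilon=0$ and $L=x^{2n}$.

For $\epsilon=0$, the velocity $v=\dot x_2$ of a periodic orbit has mean zero and satisfies $\ddot v=-V_2''v$. By Wirtinger's inequality, $x_2$ is constant unless

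$$
|t|^2\max|V_2''|\ge4\pi^2,
$$

where $t$ is the period. This holds for complex orbits as well, along a straight time path. The $x_1$-oscillation with energy $E_1$ has period $T_0E_1^{-1/4}$, where $T_0\propto K_0^{-1/4}$. We fix $K_0$ so large that $T_0^2\max_{V_2\le1}|V_2''|<4\pi^2$ at $\lambda_0$.

A real orbit with period near $T_0$ then has $x_2=0$ or $x_2=-1$. In the second case $1<E_1<2$, so its primitive period lies strictly between $T_0/2$ and $T_0$. Hence (A) holds with $m=1$ for the libration $\gamma$ on $x_2=0$ and a narrow band.

The same argument gives (B), and shows that for $\epsilon=0$ the cluster consists of one libration at each zero of $L$. For these orbits $\det(M-1)=2-2\cos\big(T\sqrt{V_2''}\big)$, so simple zeros give nondegenerate orbits. At $\lambda_0$ the matrix $M$ is a shear that fixes the $x_2$-direction. For $L=(x^2+a^2)^n$ with small $a>0$, no real orbit is left, and $n$ ghosts collide at each of the points $x_2=\pm ia$.

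## 4. Normal form theory and bifurcations

### 4.1 The discrete action

A truncated Birkhoff normal form leaves an error of finite order. We use instead the action of broken trajectories, as Colin de Verdière did for geodesics [17]. It carries the $m$-fold symmetry exactly.

Let $R(\tau,x,\eta)$ solve $\partial_\tau R+H(x,\partial_xR)=0$ with $R(0,x,\eta)=x\cdot\eta$. For small $\tau_0$ it is analytic near $|\tau|\le\tau_0$, $|x|\le\rho+4$, $|\eta|\le\rho+2$, and there

$$
F_\tau(\partial_\eta R,\eta)=(x,\partial_xR),\qquad |\partial_\eta R-x|<\tfrac12 .
$$

Fix a multiple $N\ge2$ of $m$ with $N\tau_0>T_2+1$. For points $z_l=(x_l,\eta_l)$, indexed modulo $N$, define

$$
\Psi(t,z;\lambda)=Et+\sum_l\big[R(t/N,x_{l+1},\eta_l)-x_l\cdot\eta_l\big].\tag{6}
$$

With $\xi_l=\partial_\eta R(t/N,x_{l+1},\eta_l)$ and $\pi_l=\partial_xR(t/N,x_l,\eta_{l-1})$ we have

$$
\partial_{x_l}\Psi=\pi_l-\eta_l,\qquad \partial_{\eta_l}\Psi=\xi_l-x_l,\qquad \partial_t\Psi=E-\frac1N\sum_lH(\xi_l,\eta_l).\tag{7}
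$$

A stationary point thus consists of $N$ equally spaced points on a periodic orbit of energy $E$ and period $t$. The stationary value is the action. At $\lambda_0$ the orbit $\gamma$ gives a circle $Z$ of stationary points. The shift $\sigma:z_l\mapsto z_{l+N/m}$ is orthogonal, preserves $\Psi$, and fixes $Z$ pointwise.

### 4.2 Reduction to a surface of section

Energy conservation in each step gives $\sum_l[H(x_l,\pi_l)-H(\xi_l,\eta_l)]=0$ identically. By (7), this can be written as

$$
X\Psi=0,\qquad X=\sum_l\big(\overline{H_p}\cdot\partial_{x_l}-\overline{H_x}\cdot\partial_{\eta_l}\big),\tag{8}
$$

where the bars in the $l$-th term denote averages over the segment from $(\xi_l,\eta_l)$ to $(x_l,\pi_l)$. The vector field $X$ is analytic and commutes with $\sigma$. On the stationary set it moves each $z_l$ along the Hamiltonian flow.

Let $\Sigma$ be the hyperplane through a point of $Z$ that is orthogonal to $X$ at $\lambda_0$. It is invariant under $\sigma$. We use coordinates $w\in\Sigma$ centered at that point. Let $t_\Sigma(w)\approx T_0$ be the return time of $X$, and let $J$ be the Jacobian of $(s,w)\mapsto e^{sX}w$, chosen positive at real points. By (8), $\Psi$ does not depend on $s$.

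The stationary points of $\Psi|_\Sigma$ near $0$ are the passages of the orbits of the cluster through the section. At such a point $\sigma w=e^{(T_j/m)X}w$, so $t_\Sigma(w)=T_j/m$. Each orbit of the cluster corresponds to one $\sigma$-orbit, consisting of $mT_j^\#/T_j$ stationary points.

We next relate the Hessian to the stability, by an argument that also applies to ghosts. Put

$$
b_0=\prod_l\big[\det\partial_x\partial_\eta R(t/N,x_{l+1},\eta_l)\big]^{1/2}.
$$

At a stationary point the symmetric matrix $\Psi''$ annihilates $X$. Its adjugate is therefore $D\,XX^{\mathsf T}$ for some number $D$. In the coordinates $(s,w)$ this gives $\det(\Psi|_\Sigma)''=J^2D$.

To find $D$, pass to the variables $t$ and $\zeta_l=(\xi_l,\eta_l)$. This change has Jacobian $\pm b_0^2$. Up to a signed permutation, the gradient (7) consists of the differences $F_{t/N}(\zeta_{l-1})-\zeta_l$ and of $\partial_t\Psi$. At each $\zeta_l$ take linear symplectic coordinates: the energy $\varepsilon_l$, transverse coordinates $u_l$, and the time $\vartheta_l$. The linearized gradient has three groups of components,

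$$
\begin{aligned}
&\varepsilon_{l-1}-\varepsilon_l,\qquad -N^{-1}\textstyle\sum_l\varepsilon_l,\\
&M^{(l)}u_{l-1}-u_l+\dots,\\
&\vartheta_{l-1}-\vartheta_l+\delta t/N+\dots
\end{aligned}
$$

The dots involve only variables of earlier groups, and the product of the $M^{(l)}$ is $M$. The right null vector $\vartheta_l\equiv1$ and the left null vector, which sums the differences $\varepsilon_{l-1}-\varepsilon_l$, both correspond to $X$.

Delete the variable $\vartheta_0$ and one of these differences. The remaining matrix is block triangular, and its blocks have determinants $\pm1$, $\pm\det(M-1)$ and $\pm1$. Hence

$$
D=\pm b_0^2\det(M-1),
$$

and the corank of $(\Psi|_\Sigma)''$ is $\dim\ker(M-1)$. Along a nondegenerate orbit $b_0J$ is therefore constant, and

$$
B_0(w):=\int_0^{t_\Sigma(w)}b_0J\,ds=\frac{T_j}{m}\sqrt{\frac{\det(\Psi|_\Sigma)''}{\pm\det(M_j-1)}}\tag{9}
$$

at its stationary points.

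### 4.3 The normal form

Let $k=\dim\ker(M-1)$ at $\lambda_0$. Write $w=(y,v)$, with $y\in\mathbb R^k$ in the kernel of the Hessian and $v$ in a $\sigma$-invariant complement.

Solve $\partial_v\Psi=0$ for $v=v_0(y,\lambda)$ and write $\Psi|_\Sigma=\phi(y;\lambda)+\frac12(v-v_0)\cdot\tilde G\,(v-v_0)$ by Taylor's formula. Let $G$ be the value of the symmetric matrix $\tilde G$ at $w=0$, $\lambda=\lambda_0$. Taking $(G^{-1}\tilde G)^{1/2}(v-v_0)$ as the new $v$ gives

$$
\Psi|_\Sigma=\phi(y;\lambda)+\tfrac12\,v\cdot Gv,\qquad\det G\ne0 .\tag{10}
$$

This change of variables is analytic and commutes with $\sigma$.

By (B), the complex stationary point $y=0$ of $\phi(\cdot\,;\lambda_0)$ is isolated. We use two theorems on real-analytic functions invariant under a finite group [18].

* **Finite determinacy.** A germ with an isolated complex stationary point is turned into an invariant polynomial $\Phi_0$ by an equivariant analytic change of variables.
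* **Versality.** Let the invariant polynomials $e_1,\dots,e_\nu$ represent a basis of the invariant part of the local algebra $\mathbb R\{y\}/(\nabla\Phi_0)$. Then an equivariant change of variables, analytic in $(y,\lambda)$, turns any invariant analytic unfolding of $\Phi_0$ into

$$
\Phi(y;\lambda)=\Phi_0(y)+\sum_{i=1}^\nu\alpha_i(\lambda)\,e_i(y),\tag{11}
$$

where the $\alpha_i$ are real-analytic and vanish at $\lambda_0$.

Applied to $\phi$, they give the normal form (11) with no remainder. We complete the $e_i$ to a basis $e_1,\dots,e_\mu$ of the whole local algebra by adding polynomials whose group average is zero.

### 4.4 Scenarios with ghost orbit bifurcations

The normal form of [8] has $m=4$ and $k=2$, with $\sigma$ a quarter turn. In the variables $y_1+iy_2=\sqrt{2I}\,e^{i\varphi}$ it is, up to a constant,

$$
\Phi=\varepsilon I+a_1I^2+a_2I^2\cos4\varphi+a_3I^3(1+\cos4\varphi).\tag{12}
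$$

All four orbits merge at $\varepsilon=a_1+a_2=0$, where we assume $a_1a_3\neq0$. There

$$
\Phi_0=2a_1y_1^2y_2^2+\tfrac14a_3(y_1^2+y_2^2)(y_1^2-y_2^2)^2 .
$$

Its partial derivatives are $y_1(u_1y_2^2+\frac32a_3y_1^4)$ and $y_2(u_2y_1^2+\frac32a_3y_2^4)$, with $u_i(0)=4a_1$. Their intersection number is $\mu=1+4+4+4=13$. A basis of the local algebra is formed by $1$, $y_1y_2$, the powers $y_1^j,y_2^j$ with $1\le j\le5$, and $y_1^6\equiv y_2^6$.

The invariant part is spanned by $1$, $y_1^2+y_2^2$, $y_1^4+y_2^4$ and $y_1^6$. Hence $\nu=4$, and both $\{1,I,I^2,I^3\}$ and $\{1,I,I^2,I^3(1+\cos4\varphi)\}$ are bases of it. With the second basis, (11) is (12).

In the example (5) we have $k=1$. Counting the orbits for $\epsilon=0$ and simple zeros of $L$ gives $\mu=2n$. We may therefore take

$$
\Phi_0=S_*+\frac{y^{2n+1}}{2n+1},\qquad e_i=y^{i-1},\tag{13}
$$

where $S_*$ is the action of $\gamma$.

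The collision of ghosts survives the coupling. In (10), use the $x_2$-coordinate of $z_0$ as $y$. By the preparation theorem, $\partial_y\phi$ is a unit times a real monic polynomial $\tilde L(y;\lambda)$ of degree $2n$. For $\epsilon=0$ we have $\tilde L=L$, because their zeros agree whenever those of $L$ are simple. By the implicit function theorem, for all small $\epsilon$ and $a>0$ we can choose $L$ so that

$$
\tilde L=(y^2+a^2)^n .\tag{14}
$$

## 5. Uniform approximation

### 5.1 General derivation of the integral representation

We first insert phase space cutoffs into (1). Let $U(t)=e^{-it\hat H/\hbar}$, let $\Pi$ project onto the eigenvalues $E_j\le E_0+1$, and let $\chi_T$ be the cutoff (3) of $[T_1,T_2]$. Then

$$
d=\frac1{2\pi\hbar}\int_{\mathbb R}\chi_T(t)\,e^{iEt/\hbar}\operatorname{Tr}\big(\Pi\,U(t)\big)\,dt .
$$

Let $q$ be the cutoff (3) of the ball of radius $\rho+1$ in $\mathbb R^f$, set to zero outside radius $\rho+2$. Let $0\le\theta\le1$ be a fixed smooth function, equal to one for $|x|\le\rho+3$ and zero for $|x|\ge\rho+4$. Put

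$$
Q=\theta(x)\,q(p)\,q(x).
$$

Its Hilbert–Schmidt norm is $O(\hbar^{-f/2})$. By section 3.1, $Q\psi_j\simeq\psi_j\simeq Q^*\psi_j$. It follows that $\Pi$ has rank $O(\hbar^{-f})$, and then that $Q\simeq\Pi+\Pi^\perp Q\Pi^\perp$ in Hilbert–Schmidt norm. Since $N\ge2$,

$$
\operatorname{Tr}\big(U(t/N)Q\big)^N\simeq\operatorname{Tr}\big(\Pi\,U(t)\big)+r(t),\qquad r(t)=\operatorname{Tr}\big(U(t/N)\Pi^\perp Q\Pi^\perp\big)^N .
$$

The function $r$ is holomorphic in the lower half plane, with $|r(t-is)|\le C\hbar^{-f}e^{-s(E_0+1)/\hbar}$. Shift its integral to $s=\frac12$ and use (3). For $E\le E_0+\frac12$ this integral is $O(\hbar^{-f}e^{-1/(8\hbar)})$. Therefore

$$
d\simeq\frac1{2\pi\hbar}\int_{T_1-\delta}^{T_2+\delta}\chi_T(t)\,e^{iEt/\hbar}\operatorname{Tr}\big(U(t/N)Q\big)^Ndt .\tag{15}
$$

We take $\delta$ so small that (A) holds on the enlarged interval, which is possible by compactness.

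Next we approximate $U(\tau)Q$ by the operator $W(\tau)$ with kernel

$$
W(\tau;x,x')=\frac{\theta(x)q(x')}{(2\pi\hbar)^f}\int q(\eta)\,h(\tau,x,\eta)\,e^{i[R(\tau,x,\eta)-x'\cdot\eta]/\hbar}\,d\eta .
$$

With $\mathbf v=\partial_xR-A$, the coefficients of $h=\sum h_n\hbar^n$ solve the transport equations

$$
\big(\partial_\tau+\mathbf v\cdot\nabla+\tfrac12\operatorname{div}\mathbf v\big)h_n=\tfrac i2\Delta h_{n-1},\qquad h_{-1}=0,\qquad h|_{\tau=0}=1 .
$$

In particular $h_0^2=\det\partial_x\partial_\eta R$.

In coordinates that move with $\mathbf v$, the quotient $h_n/h_0$ is an $n$-fold time-ordered integral of $n$ second-order operators applied to $1$. These operators have bounded holomorphic coefficients. Cauchy's estimate on $n$ nested domains bounds the quotient by $(Cn^2)^n|\tau|^n/n!\le C_1^nn!$. So $h$ is an analytic symbol.

The kernel of $(i\hbar\partial_\tau-\hat H)W$ has fixed compact support and consists of two parts. The part due to the truncation of $h$ is negligible. The other part contains derivatives of $\theta$, so that $|x-x'|\ge1$ on its support. The phase then has no stationary point in $\eta$, and this part is negligible by the Lemma. As $W(0)=Q$, Duhamel's formula gives $W(\tau)\simeq U(\tau)Q$ in Hilbert–Schmidt norm.

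Inserting $W$ into (15), we obtain

$$
d\simeq(2\pi\hbar)^{-1-Nf}\int\chi_T(t)\prod_lq(x_l)q(\eta_l)\;b\,e^{i\Psi/\hbar}\,dt\,dz,\qquad b=\prod_lh(t/N,x_{l+1},\eta_l).\tag{16}
$$

The domain is a product of balls. The amplitude is tame and negligible near its boundary, and by (A) the real stationary set at $\lambda_0$ is $Z$.

It remains to reduce the number of variables. Take a small ball $\mathcal B\subset\Sigma$ about $0$. The map $(s,w)\mapsto e^{sX}w$ is injective on $w\in\mathcal B$, $0\le s<t_\Sigma(w)$, and its image contains a neighborhood of $Z$. By the Lemma, we may replace the cutoffs in (16) by that of a much thinner tube around $Z$.

We integrate over $s$, on which the phase does not depend. The resulting amplitude is tame in $w$ and negligible near $\partial\mathcal B$. Near $w=0$ it differs negligibly from the invariant analytic symbol $\int_0^{t_\Sigma}bJ\,ds$, whose leading term is $B_0$.

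Now pass to the coordinates of (10) and (11), and change to a product of cutoffs of small balls in $y$ and $v$. The Lemma moves $v$ to a contour on which $\operatorname{Im}(v\cdot Gv)\ge c|v|^2$. On such a contour, the analytic stationary phase theorem [14, Ch. 2] states that for an analytic symbol $u$

$$
\int u\,e^{iv\cdot Gv/2\hbar}dv\simeq(2\pi\hbar)^{(2Nf-k)/2}\,\frac{e^{i\pi\operatorname{sgn}G/4}}{\sqrt{|\det G|}}\;e^{i\hbar\,\partial_v\cdot G^{-1}\partial_v/2}\,u\,\Big|_{v=0},
$$

and that the last factor is again an analytic symbol. We arrive at

$$
d\simeq(2\pi\hbar)^{-1-k/2}\int\chi(y)\,g(y;\lambda,\hbar)\,e^{i\Phi(y;\lambda)/\hbar}\,dy .\tag{17}
$$

Here $\chi$ is the cutoff of a small ball, and the integral extends over a slightly larger one. The amplitude $g$ is an invariant analytic symbol. Its leading term satisfies $g_0(0;\lambda_0)\ne0$, because $b_0J>0$.

At a nondegenerate stationary point $y_j$, real or complex, (9) becomes

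$$
\frac{g_0(y_j)}{\sqrt{\det(-i\Phi''(y_j))}}=\frac{T_j/m}{\sqrt{\pm\det(M_j-1)}} .\tag{18}
$$

We have used that $\operatorname{sgn}G$ and $k$ have the same parity.

### 5.2 Reduction of the amplitude

We now replace $g$ by a polynomial through repeated division by $\nabla\Phi$ and integration by parts [10, 19]. The number of steps is of order $1/\hbar$, so factorial bounds are needed. Such bounds are familiar from Gauss–Manin systems [20], and we derive them directly.

The map $(y,\lambda)\mapsto(\xi,\lambda)$ with $\xi=\nabla\Phi$ is finite of degree $\mu$. By the preparation theorem, each holomorphic function on the local preimage of a small polydisc has a unique representation

$$
u(y,\lambda)=\sum_{i=1}^\mu u_i(\nabla\Phi,\lambda)\,e_i(y)\tag{19}
$$

with holomorphic $u_i$. By the open mapping theorem, $|u_i|\le C\sup|u|$ on a smaller polydisc, say for $|\xi_l|<r_0$. Let $\|u\|_r$ be the supremum of the $|u_i|$ for $|\xi_l|<r$, with the $\lambda$-domain fixed.

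Write $u_i(\xi)=u_i(0)+\sum_l\xi_lu_{il}(\xi)$, where

$$
u_{il}=\big[u_i(\xi_1,\dots,\xi_l,0,\dots)-u_i(\xi_1,\dots,\xi_{l-1},0,\dots)\big]/\xi_l .
$$

The maximum principle gives $|u_{il}|\le2\|u\|_r/r$. We have thus defined linear maps $P$ and $\mathbf w$ with

$$
u=P[u]+\mathbf w[u]\cdot\nabla\Phi,\qquad P[u]=\sum_iu_i(0,\lambda)\,e_i .
$$

Let $\mathcal Du=i\operatorname{div}\mathbf w[u]$. Expand the finitely many functions $\partial_le_i$ and $e_i\,\partial_j\partial_l\Phi$ in the form (19). The divergence then acts on the $u_{il}$ as a first-order operator in $\xi$ with bounded coefficients. Hence

$$
\|\mathcal Du\|_{r'}\le\frac{C\,\|u\|_r}{r-r'}\quad\Big(\frac{r_0}2\le r'<r\le r_0\Big),\qquad\text{and so}\qquad\|\mathcal D^ju\|_{r_0/2}\le C_1^{\,j}\,j!\,\|u\|_{r_0}.
$$

Consequently $\tilde g=\sum_j\hbar^j\mathcal D^jg$ is an analytic symbol. The identity $g=\tilde g-\hbar\mathcal D\tilde g$ reads

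$$
g\,e^{i\Phi/\hbar}=P[\tilde g]\,e^{i\Phi/\hbar}-i\hbar\operatorname{div}\big(\mathbf w[\tilde g]\,e^{i\Phi/\hbar}\big).\tag{20}
$$

Averaging (20) over the powers of $\sigma$ removes the $e_i$ with $i>\nu$. We insert the result into (17), with a smaller cutoff if necessary. After integration by parts, the divergence gives a negligible boundary term and an integral containing $\nabla\chi$, which is negligible by the Lemma. This proves our main result.

**Theorem 1.** *For the Hamiltonian (4), assume (A) and (B). There are a constant $c>0$, a neighborhood of $\lambda_0$ independent of $\hbar$, and analytic symbols $\beta_i(\lambda,\hbar)$ such that, uniformly on this neighborhood,*

$$
d(\lambda)=(2\pi\hbar)^{-1-k/2}\sum_{i=1}^\nu\beta_i(\lambda,\hbar)\int_{\mathbb R^k}\chi(y)\,e_i(y)\,e^{i\Phi(y;\lambda)/\hbar}\,dy+O(e^{-c/\hbar}).\tag{21}
$$

*Here $\Phi$ is the polynomial normal form (11). The neighborhood can be chosen so that every orbit of the cluster has $|\operatorname{Im}S_j|<c/2$.*

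The last assertion holds because shrinking the neighborhood does not affect $c$, while all $S_j$ tend to the real number $\Phi_0(0)$.

The leading order of (21) is fixed by orbit data. Suppose that all orbits are nondegenerate at $\lambda$. By (19), $e_1,\dots,e_\mu$ form a basis of the functions on the stationary set. Taking invariant parts, we see that the cluster has exactly $\nu$ orbits and that the $\nu\times\nu$ matrix $e_i(y_j)$ is invertible.

This matrix is the Jacobian of the stationary values with respect to the $\alpha_i$. The equations $\Phi(y_j)=S_j$ therefore determine the $\alpha_i$ locally. By (20), the leading term of $\sum\beta_ie_i$ agrees with $g_0$ at the $y_j$, so it is obtained by linear interpolation from (18).

The proof allows different bases for the phase and the amplitude. For the scenario (12) we may thus use a cubic polynomial in $I$ as the amplitude. The leading order of $2\operatorname{Re}d$ is then the approximation of [8]. Theorem 1 justifies that ansatz, and shows that it becomes exponentially accurate when its four amplitude coefficients receive their $\hbar$-corrections.

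### 5.3 Isolated ghost orbits

By the Lemma, the integrals in (21) can be taken without cutoff over

$$
\Gamma=\{y+is\nabla\Phi_0(y):|y|\le r\},
$$

with $r$ and $s$ small. Choose a Milnor ball $\mathfrak B\subset\mathbb C^k$ for $\Phi_0$ and a small disc $\Delta$ about $\Phi_0(0)$. Take $r$ so small that $\Gamma$ lies inside $Y=\mathfrak B\cap\Phi^{-1}(\Delta)$. After reducing $c$ and then the neighborhood of $\lambda_0$, we have $\operatorname{Im}\Phi\ge c$ on $\partial\Gamma$, $|\Phi-\Phi_0|<c/4$ on $\mathfrak B$, and still $|\operatorname{Im}S_j|<c/2$.

Fix a $\lambda$ at which all orbits are nondegenerate. From the stationary values draw parallel rays along which $\operatorname{Im}\Phi$ increases, in a direction such that no ray meets a different stationary value. By Picard–Lefschetz theory [12], the thimbles over these rays form a basis of the integer homology of $Y$ relative to $\{\operatorname{Im}\Phi\ge c\}$. Let $n_y$ be the coefficient in $\Gamma$ of the thimble at $y$. For every polynomial $P$, Laplace's method gives

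$$
\int_\Gamma Pe^{i\Phi/\hbar}dy=(2\pi\hbar)^{k/2}\sum_yn_y\,e^{i\Phi(y)/\hbar}\bigg[\frac{P(y)}{\sqrt{\det(-i\Phi''(y))}}+O(\hbar)\bigg]+O(e^{-c/\hbar}).\tag{22}
$$

Since $\sigma$ preserves $\Gamma$ and permutes the thimbles, the points of one $\sigma$-orbit contribute equally when $P$ is invariant. By (18), their amplitudes add up to the $\mathcal A_j$ of (2).

To restrict the $n_y$, choose $P$ to vanish at all stationary points but one. The left side of (22) is a real integral with cutoff, up to a negligible term, and is therefore bounded. Apply this to a point that has the least $\operatorname{Im}\Phi$ among those with $n_y\ne0$. It follows that $n_y=0$ whenever $\operatorname{Im}\Phi(y)<0$. For $\operatorname{Im}\Phi(y)=0$, comparison with real stationary phase gives $n_y=\pm1$ if $y$ is real and $n_y=0$ otherwise.

Finally, suppose that all $n_y$ vanish. Then $\Gamma$ can be replaced by a fixed chain in $\{\operatorname{Im}\Phi\ge c\}$, so that

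$$
\Big|\int_\Gamma ue^{i\Phi/\hbar}dy\Big|\le Ce^{-c/\hbar}\sup_{\mathfrak B}|u|
$$

for all holomorphic $u$. Take $u=Pe^{i(\Phi_0-\xi\cdot y-\Phi)/\hbar}$ with small real $\xi$. We find that $\int\chi Pe^{i(\Phi_0-\xi\cdot y)/\hbar}dy$ is exponentially small for every $P$.

However, $\det\Phi_0''$ does not vanish identically, because $\nabla\Phi_0$ is a finite map. By Sard's theorem, $\nabla\Phi_0$ takes regular values $\xi$ at real points arbitrarily close to $0$. For such a $\xi$, let $P$ select one real stationary point. The integral then has exact order $\hbar^{k/2}$, which is a contradiction. We have proved:

**Theorem 2.** *Let $\lambda$ be fixed, sufficiently close to $\lambda_0$, and such that all orbits of the cluster are nondegenerate. Then*

$$
d(\lambda)=\frac1{2\pi\hbar}\sum_{j=1}^\nu n_j\,\mathcal A_j\,e^{iS_j/\hbar}\,\big(1+O(\hbar)\big)+O(e^{-c/\hbar}),\qquad|\operatorname{Im}S_j|<c/2,\tag{23}
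$$

*with integers $n_j$ that are not all zero. Real orbits have $n_j=\pm1$, and ghosts with $\operatorname{Im}S_j\le0$ have $n_j=0$.*

If the cluster has no real orbit and its actions are distinct, the dominant terms of (23) form a nonzero trigonometric sum in $1/\hbar$. Hence

$$
\limsup_{\hbar\to0}\ \hbar\ln|d(\lambda)|=-\min_{n_j\ne0}\operatorname{Im}S_j .
$$

The decay rate of the filtered spectrum is then exactly the imaginary part of the action of a ghost.

### 5.4 Bifurcating ghost orbits

The ghosts that approach the collision in [8] coincide with their complex conjugates. Their actions are real, so their weights in (23) vanish. This agrees with the remark in [8] that their effect is lost in the extreme semiclassical domain. We now exhibit ghost bifurcations whose effect persists there.

Let $m=k=1$ and $\mu=2n$, so that the normal form is given by (11) and (13). Suppose that at $\lambda_1$ the cluster consists of just two distinct orbits, both ghosts. The polynomial $\Phi'$ is real and monic and has no term $y^{2n-1}$. Therefore $\Phi'=(y^2+a^2)^n$ for some $a>0$. The action $S=\Phi(ia)$ satisfies

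$$
\operatorname{Im}S=a^{2n+1}\int_0^1(1-u^2)^n\,du>0 .
$$

Prolong $\Gamma$ radially from its endpoints to infinity. This changes the integral by $O(e^{-c/\hbar})$, since $\Phi-\Phi_0$ has lower degree than $\Phi_0$ and small coefficients. The upper half plane contains $n+1$ valleys of $e^{i\Phi/\hbar}$, and the contour joins the two that are adjacent to the real axis.

From $ia$ there issue $n+1$ paths of steepest descent. On them $\operatorname{Im}\Phi\ge\operatorname{Im}S>0$, so they meet neither the real axis nor the point $-ia$. Near infinity, each valley contains only one curve on which $\Phi-S$ is positive imaginary. Hence exactly one path ends in each upper valley.

The two outermost paths are the neighbors of the segment from $ia$ to $0$. They leave $ia$ at the angles $-\pi/2\pm\pi/(n+1)$. We deform the contour onto them and apply Laplace's method with

$$
\Phi-S=\frac{(2ia)^n}{n+1}(y-ia)^{n+1}+\dots
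$$

By (20), the leading polynomial amplitude equals $g_0(ia)$ at this point. It is nonzero because $g_0(0;\lambda_0)\neq0$. The remainder in (21) is exponentially smaller than the term obtained. Together with (14), this proves:

**Theorem 3.** *Let $m=k=1$ and $\mu=2n$. Let $\lambda_1$ be sufficiently close to $\lambda_0$, with a cluster consisting of one $n$-fold ghost and its conjugate. Then*

$$
d(\lambda_1)=\frac{2\,g_0(ia)}{(2\pi\hbar)^{3/2}}\,\sin\frac{\pi}{n+1}\;\Gamma\!\Big(\frac{n+2}{n+1}\Big)\bigg[\frac{(n+1)\hbar}{(2a)^n}\bigg]^{\frac1{n+1}}e^{iS/\hbar}\Big(1+O\big(\hbar^{\frac1{n+1}}\big)\Big),\tag{24}
$$

*with $g_0(ia)\ne0$ and $\operatorname{Im}S>0$. For every $n\ge1$ and every sufficiently small coupling $\epsilon$, the family of polynomial Hamiltonians (5) contains such points $\lambda_1$.*

For $n=1$ this is the ghost term of Kuś, Haake and Delande, of order $\hbar^{-1}e^{-\operatorname{Im}S/\hbar}$. For $n=2$ the prefactor is $\hbar^{-7/6}$, as at a tangent bifurcation of real orbits, although the band contains no real orbit at all.

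For $n=2$ we can also follow the passage through the collision. Keep the contour used for (24) and let $\lambda$ vary near $\lambda_1$. Outside a small disc about $ia$, the integrand is exponentially smaller than $|e^{iS/\hbar}|$. Inside the disc, the analytic substitution of Chester, Friedman and Ursell [19] gives

$$
\Phi=S_c+u^3/3-\zeta u,
$$

with complex $S_c(\lambda)$ and $\zeta(\lambda)$. We choose the cube root of unity in $u$ so that the contour joins the two valleys of the Airy integral. The derivation of (20) did not use reality of the phase, so it applies here. For some $c_1>0$ it yields, uniformly near $\lambda_1$,

$$
d=\frac{e^{iS_c/\hbar}}{\sqrt{2\pi}}\Big[\hbar^{-7/6}P_0\operatorname{Ai}\big(-\zeta\hbar^{-2/3}\big)-i\hbar^{-5/6}P_1\operatorname{Ai}'\big(-\zeta\hbar^{-2/3}\big)+O(e^{-c_1/\hbar})\Big].\tag{25}
$$

Here $P_0$ and $P_1$ are analytic symbols. The parameters and the leading coefficients are fixed by the two colliding ghosts alone:

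$$
S_\pm=S_c\mp\tfrac23\zeta^{3/2},\qquad \big(P_0\pm P_1\sqrt\zeta\big)\big|_{\hbar=0}=\mathcal A_\pm\sqrt{\mp2i\sqrt\zeta}\, .
$$

## 6. Summary

For analytic confining Hamiltonians, the filtered density of states near any bifurcation of finite multiplicity is a finite sum of diffraction integrals, one for each orbit of the cluster, up to an error $O(e^{-c/\hbar})$. The result holds in every dimension and contains the approximation of Bartsch, Main and Wunner as the leading order of one case.

This accuracy turns ghost contributions into statements about the exact eigenvalues. Nondegenerate ghosts enter with integer weights, and at least one of them contributes when no real orbit remains. Self-conjugate ghosts have weight zero. A bifurcation of ghosts with complex action can give the entire leading term, with the same power of $\hbar$ as its real counterpart.

The results are local: we have not estimated $c$ or the size of the neighborhood. Potentials with Coulomb singularities are not covered, so we make no claim about the numerical parameter values of the balloon orbit studied in [8].
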